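\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lemma}[prop]{\bf Lemma}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[Apparent singularities and terminating series]
{Apparent singularities of Heun's equation and terminating Frobenius series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euler's integral transformation links two Heun equations, and it also links two of the Fuchsian equations attached to the sixth Painlev\'e equation.
Takemura proved that an apparent singularity on one side corresponds to a polynomial-type solution on the other.
We give a short proof of this theorem which uses no contour integrals and needs fewer assumptions.
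After a normalization by gamma functions the two equations have the same Frobenius coefficients, and both properties say that this common sequence terminates.
The same method gives the invariance of monodromy traces and the isospectral symmetry of the elliptical representation.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss hypergeometric equation has the solution
\begin{equation}
\frac{F(\alpha ,\beta ;\gamma ;z)}{\Gamma (\gamma )}=\sum _{j=0}^{\infty }\frac{d_j\, z^j}{\Gamma (\gamma +j)},\qquad d_j=\frac{(\alpha )_j(\beta )_j}{j!},
\end{equation}
where $(\alpha )_j=\alpha (\alpha +1)\cdots (\alpha +j-1)$.
If $\gamma =1-n$ with $n\in \Zint _{\geq 1}$, the equation has no logarithmic solution at $z=0$ exactly when $d_j=0$ for all $j\geq n$.
If $\gamma \notin \Zint $, the same condition on the $d_j$ says that the series is a polynomial of degree less than $n$.
We show that this observation also explains a theorem of Takemura \cite{TakIT} on two generalizations of the hypergeometric equation.

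We treat the two generalizations together and distinguish them by $\delta \in \{ 0,1\}$.
Let $t\neq 0,1$ and put
\begin{gather*}
P(z)=z(z-1)(z-t),\qquad W(z)=z^{\theta _0}(z-1)^{\theta _1}(z-t)^{\theta _t},\\
\rho =1-\delta -\kappa -\theta _0-\theta _1-\theta _t .
\end{gather*}
We denote by $D$ the differential equation
\begin{equation}
y''+\left( \sum _{p=0,1,t}\frac{1-\theta _p}{z-p}-\frac{\delta }{z-\lambda }\right) y'
+\frac{1}{P(z)}\left( \rho (\kappa +1)z-q+\frac{\delta \mu P(\lambda )}{z-\lambda }\right) y=0 .
\label{eq:D}
\end{equation}
It has the exponents $\theta _p,0$ at $p=0,1,t$ and $\rho ,\kappa +1$ at infinity.
A singularity is called apparent if its local monodromy is scalar, that is, if the exponents differ by an integer and no solution contains a logarithm.

For $\delta =0$, Eq.(\ref{eq:D}) is Heun's equation and $q$ is a free parameter.
For $\delta =1$, the free parameters are $\lambda \notin \{ 0,1,t\}$ and $\mu $, and $q$ is the unique value for which $z=\lambda $ is apparent (the condition is linear in $q$).
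This is the equation whose monodromy preserving deformation gives the sixth Painlev\'e equation.
Its solutions are holomorphic at $\lambda $ and satisfy $y'(\lambda )=\mu y(\lambda )$.
In place of $\mu $ we often use
\[
\nu =\mu -W'(\lambda )/W(\lambda ).
\]

Let $\tilde D$ be Eq.(\ref{eq:D}) with the parameters
\begin{align}
& \tilde \theta _p=\theta _p+\kappa \quad (p=0,1,t),\qquad \tilde \kappa =-\kappa ,\qquad \tilde \rho =\rho -\kappa , \label{eq:param}\\
& \tilde q=q+\kappa \{ \theta _t+\theta _1t+(\theta _0+\kappa -1)(t+1)\} \qquad (\delta =0), \nonumber \\
& \tilde \lambda =\lambda -\kappa /\nu ,\qquad \tilde \nu =\nu \qquad (\delta =1). \nonumber
\end{align}
For $\delta =1$ we always assume $\nu \neq 0$ and $\tilde \lambda \notin \{ 0,1,t\}$, so that $\tilde D$ is defined.
A tilde marks the objects attached to $\tilde D$.
The map $D\mapsto \tilde D$ is an involution.

Euler's transformation $y\mapsto \int y(w)(z-w)^{\kappa -1}dw$ sends solutions of $D$ to solutions of $\tilde D$.
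This is due to Kazakov and Slavyanov \cite{KS} for $\delta =0$, and to Novikov \cite{Nov} and Kazakov and Slavyanov \cite{KS1} for $\delta =1$ (see also \cite{TakM}).
The main theorem of \cite{TakIT} (Theorem 4.2 there for $\delta =0$, Theorem 4.3 for $\delta =1$) consists of eight implications between apparency of a singularity for one equation and existence of a polynomial-type solution for the other.
The proof in \cite{TakIT} computes the monodromy of integrals over Pochhammer contours, expands these integrals in each resonant case, determines when they vanish or become linearly dependent, and then takes up the eight implications in turn.

Here we deduce all of them from one fact: suitably normalized Frobenius coefficients are the same for $D$ and $\tilde D$.
The normalized coefficients are continuous in the parameters, so the transformation is needed only for generic parameters, where it acts term by term.
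The result is a single equivalence (Theorem \ref{thm:main}), which contains both theorems of Takemura (Corollary \ref{cor:eight}).
We assume only the classical theory of regular singularities, and we prove the transformation itself in the form we use.
As by-products we recover the results of \cite{TakIT} on monodromy traces (Theorems 3.4 and 6.3 there).

The ingredients have precedents.
For Heun's equation at $z=0$, the invariance of the normalized coefficients was observed by Valent \cite{Val}, who used it to derive an integral transformation.
Fractional derivatives of Fuchsian operators and of their series solutions are treated systematically by Oshima \cite{Osh}.
Local solutions normalized by gamma functions appear in the work of Balser, Jurkat and Lutz \cite{BJL} on systems, and the resonant cases are analyzed by Guzzetti \cite{Guz}.
For the $q$-Heun equation, Murakami and Takemura \cite{MT} describe apparency and polynomial-type solutions by one recursively defined polynomial.
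The realization of Eq.(\ref{eq:param}) for $\delta =1$ as a scalar shift of a $3\times 3$ system is taken from Boalch \cite{Boa,Boa2}.
Our contribution is the short derivation of the correspondence from these ideas.

The plan is as follows.
Section \ref{sec:Euler} sets up Euler's transformation on series, and section \ref{sec:mon} applies it to the monodromy.
Section \ref{sec:main}, which does not depend on section \ref{sec:mon}, proves the main theorem.
Section \ref{sec:ell} deals with the elliptical representation.
The appendix contains the calculation for $\delta =1$ and is not needed for Heun's equation.

\section{Euler's transformation on series} \label{sec:Euler}

Fix an annulus $r_1<|z-z_0|<r_2$ $(0\leq r_1<r_2\leq \infty )$ which contains none of $0,1,t$.
Let $\cF _s$ be the space of series $\sum _{j\in \Zint }c_j(z-z_0)^{s+j}$ converging there.
These are the multi-valued holomorphic functions which acquire the factor $e^{2\pi \sqrt{-1}s}$ after one turn around the annulus.
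For $s,s-m\notin \Zint $ we define $\partial ^m:\cF _s\to \cF _{s-m}$ term by term by
\begin{equation}
\partial ^m\frac{(z-z_0)^{s+j}}{\Gamma (s+j+1)}=\frac{(z-z_0)^{s-m+j}}{\Gamma (s-m+j+1)} .
\label{eq:frac}
\end{equation}
The ratio of the two gamma functions is non-zero and grows at most polynomially in $|j|$.
Hence $\partial ^m$ is well defined and bijective, with inverse $\partial ^{-m}$.
We have $\partial ^1=\partial =d/dz$ and $\partial ^mz=z\partial ^m+m\partial ^{m-1}$.
By induction on the degree, every polynomial $g$ satisfies
\begin{equation}
\partial ^mg=\sum _{i\geq 0}\binom{m}{i}g^{(i)}\partial ^{m-i},\qquad
g\,\partial ^m=\sum _{i\geq 0}(-1)^i\binom{m}{i}\partial ^{m-i}g^{(i)} .
\label{eq:Leib}
\end{equation}
For $z_0=0$ and $x=1/z$, the reflection formula turns Eq.(\ref{eq:frac}) into
\begin{equation}
\partial ^m\frac{x^{s+j}}{\Gamma (s+m+j)}=\frac{\sin \pi (s+m)}{\sin \pi s}\cdot \frac{x^{s+m+j}}{\Gamma (s+j)}\qquad (s,s+m\notin \Zint ).
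\label{eq:fracinf}
\end{equation}

Let $D^*$ be the equation satisfied by $f=y/W$, where $y$ runs over the solutions of $D$.
Its exponents are $-\theta _p,0$ at $p=0,1,t$ and $2-\delta -\rho ,\ 1-\delta -\kappa $ at infinity.
For a solution $f$ of $D^*$ put
\begin{equation}
Uf=f\quad (\delta =0),\qquad Uf=\frac{f'-\nu f}{z-\lambda }\quad (\delta =1).
\label{eq:U}
\end{equation}
For $\delta =1$ the function $Uf$ is holomorphic at $\lambda $, since $f'(\lambda )=\nu f(\lambda )$.
The map $U$ is injective on solutions, because $e^{\nu z}$ with $\nu \neq 0$ does not solve a Fuchsian equation.

\begin{prop} \label{prop:Euler}
(i) Let $s,s+\kappa \notin \Zint $. If $y\in \cF _s$ solves $D$, then $\partial ^{-\kappa }y$ solves $\tilde D$.\\
(ii) Let $s,s-\kappa \notin \Zint $. If $f\in \cF _s$ solves $D^*$, then $\partial ^{\kappa }Uf=\tilde U\tilde f$ for a solution $\tilde f\in \cF _{s-\kappa }$ of $\tilde D^*$.
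\end{prop}
\begin{proof}
We treat $\delta =0$ here and $\delta =1$ in the appendix.
Write $D$ as $Ly=0$, where
\[
L=P\partial ^2+Q\partial +R,\qquad Q=P'-PW'/W,\qquad R=\rho (\kappa +1)z-q .
\]
The polynomial $Q$ has the form $(\rho +\kappa +2)z^2+\cdots $, so the first rule in Eq.(\ref{eq:Leib}) gives
\begin{align*}
\partial ^mL={}&\Bigl\{ P\partial ^2+(Q+mP')\partial +R+mQ'+\binom{m}{2}P''\Bigr\} \partial ^m\\
&+m(m+\kappa )(m+\rho -1)\partial ^{m-1}.
\end{align*}
The last term vanishes for $m=-\kappa $, and Eq.(\ref{eq:param}) says precisely that
\begin{equation}
\tilde Q=Q-\kappa P',\qquad \tilde R=R-\kappa Q'+\tfrac{1}{2}\kappa (\kappa +1)P'' .
\label{eq:QR}
\end{equation}
Thus $\partial ^{-\kappa }L=\tilde L\partial ^{-\kappa }$, which proves (i).

Since $L=W\partial PW^{-1}\partial +R$, the operator $W^{-1}LW$ of $D^*$ is the formal adjoint $L^*=\partial ^2P-\partial Q+R$.
The same calculation with the second rule in Eq.(\ref{eq:Leib}) gives $L^*\partial ^{-\kappa }=\partial ^{-\kappa }\tilde L^*$, which proves (ii).
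\end{proof}

\section{Monodromy} \label{sec:mon}

The next statement is \cite[Theorem 3.4]{TakIT}, because the product of the standard cycles around two of the points $0,1,t$ is freely homotopic to a simple closed curve.
For Fuchsian systems it was found by Inaba, Iwasaki and Saito \cite{IIS} and by Boalch \cite{Boa}.
Related symmetries of Heun's equation are obtained from a recurrence relation in \cite{CT} and from the sixth Painlev\'e equation in \cite{HIZ}.

\begin{thm} \label{thm:mon}
Let $\gamma $ be a smooth, positively oriented simple closed curve in $\Cplx \setminus \{ 0,1,t\}$ which encloses exactly two points $a,b$ of $\{ 0,1,t\}$.
Let $M$ and $\tilde M$ be monodromy matrices of $D$ and $\tilde D$ along $\gamma $.
Then
\begin{equation}
\tr (\tilde M^n)=e^{2\pi \sqrt{-1}n\kappa }\tr (M^n)\qquad (n\in \Zint ).
\label{eq:tr}
\end{equation}
\end{thm}
\begin{proof}
The Wronskian of $D$ is $(z-\lambda )^{\delta }W/P$ up to a constant.
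Hence $\det M=e^{2\pi \sqrt{-1}(\theta _a+\theta _b)}$ and $\det \tilde M=e^{4\pi \sqrt{-1}\kappa }\det M$.

Suppose first that $\gamma $ is a circle and that $\theta _a+\theta _b+j\kappa \notin \Zint $ for $j=0,1,2$.
Then $M$ has an eigenvalue $e^{2\pi \sqrt{-1}s}$ different from $1$ and $e^{-2\pi \sqrt{-1}\kappa }$.
An eigenvector is a non-zero solution $y\in \cF _s$ on an annulus around $\gamma $.
By Proposition \ref{prop:Euler} (i), $\partial ^{-\kappa }y\in \cF _{s+\kappa }$ is a non-zero solution of $\tilde D$.
So $\tilde M$ and $e^{2\pi \sqrt{-1}\kappa }M$ share an eigenvalue.
Their determinants agree, hence they share both eigenvalues and Eq.(\ref{eq:tr}) holds.

In general, an isotopy of the plane carries $\gamma $ to a circle.
After composing it with affine maps, we may assume that it fixes $0$ and $1$ and moves $t$ along a path.
Let $\gamma $ follow the motion of $t$.
Then both sides of Eq.(\ref{eq:tr}) are holomorphic in all the parameters, with $t$ in the universal covering of $\Cplx \setminus \{ 0,1\}$.
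This parameter space is connected, since only hypersurfaces have been removed.
We have shown that the two sides agree on a non-empty open subset, so they agree everywhere.
\end{proof}

\section{Polynomial-type solutions and apparent singularities} \label{sec:main}

We begin with the method of Frobenius, normalized so that no division by zero occurs.
Consider an equation
\[
x^2\frac{d^2y}{dx^2}+\Bigl( \sum _{i\geq 0}u_ix^i\Bigr) x\frac{dy}{dx}+\Bigl( \sum _{i\geq 0}v_ix^i\Bigr) y=0
\]
with exponents $s$ and $s-\Delta $ at $x=0$.
The series $\sum _{j\geq 0}c_jx^{s+j}$ is a solution if and only if
\begin{equation}
j(j+\Delta )c_j=-\sum _{i<j}\{ (s+i)u_{j-i}+v_{j-i}\} c_i\qquad (j\geq 1).
\label{eq:rec}
\end{equation}
Define $d_0=1$ and
\begin{equation}
jd_j=-\sum _{i<j}\{ (s+i)u_{j-i}+v_{j-i}\} (\Delta +i+1)_{j-i-1}\, d_i\qquad (j\geq 1).
\label{eq:recd}
\end{equation}
Each $d_j$ is a polynomial in $s$, $\Delta $ and the $u_i,v_i$.
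Multiplying Eq.(\ref{eq:recd}) by $1/\Gamma (\Delta +j)$, we see that
\[
\phi =\sum _{j\geq 0}\frac{d_j\, x^{s+j}}{\Gamma (\Delta +j+1)}
\]
is a solution for every value of $\Delta $.
We call it the normalized solution for the exponent $s$.

\begin{lemma} \label{lem:Frob}
If $\Delta =-n\in \Zint _{\leq -1}$, then $x=0$ is apparent if and only if $\phi =0$.
\end{lemma}
\begin{proof}
The point is apparent if and only if Eq.(\ref{eq:rec}) has a solution with $c_0=1$.
The equations with $j<n$ give $c_j=d_j/(\Delta +1)_j$.
The equation with $j=n$ then reads $0=nd_n/(\Delta +1)_{n-1}$, and those with $j>n$ can always be solved.
So apparency means $d_n=0$.
For $i<n<j$, the product $(\Delta +i+1)_{j-i-1}$ contains the factor $\Delta +n=0$.
Hence $d_n=0$ implies $d_j=0$ for all $j\geq n$.
The lemma follows, since $\phi =\sum _{j\geq n}d_jx^{s+j}/(j-n)!$.
\end{proof}

From now on $\{ a,b,c\} =\{ 0,1,t\}$ and $p\in \{ a,\infty \}$.
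The local coordinate at $p$ is $x=z-a$ or $x=1/z$.
We define the exponent differences of $D$ by
\[
\Delta _a=\theta _a,\qquad \Delta _{\infty }=\rho -\kappa -1=\tilde \rho -1,
\]
so that $\tilde \Delta _p=\Delta _p+\kappa $.
Let $\phi _a$, $\phi _{\infty }$ be the normalized solutions of $D$ for the exponents $\theta _a$, $\rho $.
Let $\phi ^*_a$, $\phi ^*_{\infty }$ be those of $D^*$ for the exponents $-\theta _a$, $2-\delta -\rho $.
Thus $\Delta =\Delta _p$ for $\phi _p$ and $\Delta =-\Delta _p$ for $\phi ^*_p$.
With coefficients depending on $p$, we can write
\begin{align}
\phi _a&=\sum _{j\geq 0}\frac{d_j\, x^{\theta _a+j}}{\Gamma (1+\theta _a+j)}, &
\phi _{\infty }&=\sum _{j\geq 0}\frac{d_j\, x^{\rho +j}}{\Gamma (\tilde \rho +j)}, \label{eq:phi}\\
U\phi ^*_a&=C\sum _{j\geq 0}\frac{d^*_j\, x^{-\theta _a-\delta +j}}{\Gamma (1-\theta _a-\delta +j)}, &
U\phi ^*_{\infty }&=C\sum _{j\geq 0}\frac{d^*_j\, x^{2-\rho +j}}{\Gamma (2-\tilde \rho +j)}, \label{eq:phistar}
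\end{align}
where $C\neq 0$, $d_0=d_0^*=1$, and all $d_j,d_j^*$ are continuous in the parameters.
Only Eq.(\ref{eq:phistar}) for $\delta =1$ needs a comment.
It is obtained by applying Eq.(\ref{eq:U}) term by term, expanding $1/(z-\lambda )$ in powers of $x$, and using $1/\Gamma (r)=r/\Gamma (r+1)$.
The constant is $C=1/(a-\lambda )$ for $p=a$ and $C=-\nu $ for $p=\infty $.

\begin{prop} \label{prop:coef}
For each $p$ and all values of the parameters, $\tilde d_j=d_j$ and $\tilde d^*_j=d^*_j$ for all $j$.
\end{prop}
\begin{proof}
By continuity we may assume $\Delta _p,\tilde \Delta _p\notin \Zint $; for $p=\infty $ this means $\rho ,\tilde \rho \notin \Zint $.
Then Proposition \ref{prop:Euler} applies to $\phi _p$ and $\phi _p^*$ on a punctured neighbourhood of $p$.
The local monodromies of $\tilde D$ and $\tilde D^*$ at $p$ have distinct eigenvalues.
Hence $\partial ^{-\kappa }\phi _p$ is a multiple of $\tilde \phi _p$, and $\partial ^{\kappa }U\phi ^*_p$ is a multiple of $\tilde U\tilde \phi ^*_p$.
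By Eqs.(\ref{eq:frac}), (\ref{eq:fracinf}), these operators send each term of Eqs.(\ref{eq:phi}), (\ref{eq:phistar}) to the corresponding term for $\tilde D$ with the coefficient $d_j$ or $d_j^*$ retained, up to a non-zero factor independent of $j$.
So the sequences are proportional, and they all start with $1$.
\end{proof}

We can now prove the main theorem.

\begin{thm} \label{thm:main}
Let $\kappa \notin \Zint $ and $\Delta _p=\pm n$ with $n\in \Zint _{\geq 1}$.
Define $\Phi (z)$ and $N$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
p & \Delta _p & \Phi (z) & N\\ \hline
a & -n & (z-a)^{\tilde \theta _a} & n-1\\
\infty & -n & 1 & n-1\\
a & n & (z-b)^{\tilde \theta _b}(z-c)^{\tilde \theta _c} & n-1+\delta \\
\infty & n & \tilde W(z) & n-1+\delta
\end{array}
\]
Then the singularity $p$ of $D$ is apparent if and only if $\tilde D$ has a solution $\Phi h$, where $h$ is a non-zero polynomial of degree at most $N$.
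Moreover, if $p=\infty $ or $\rho \notin \Zint $, then every non-zero polynomial $h$ such that $\Phi h$ solves $\tilde D$ has degree exactly $N$.
\end{thm}
\begin{proof}
We have $\tilde \Delta _p\notin \Zint $.
So the gamma functions in the series for $\tilde D$ are finite, and a Frobenius solution of $\tilde D$ or $\tilde D^*$ at $p$ is determined by its exponent up to a constant.

Let $\Delta _p=-n$.
By Lemma \ref{lem:Frob} and Proposition \ref{prop:coef},
\[
p\text{ is apparent}\iff \phi _p=0\iff d_j=0\ (j\geq n)\iff \tilde d_j=0\ (j\geq n).
\]
The last condition says that $\tilde \phi _p=\Phi h$ with $\deg h\leq n-1$; for $p=\infty $ note that $\tilde \rho =1-n$.
Any solution of this form is a multiple of $\tilde \phi _p$.
This proves the equivalence in the first two rows.

Let $\Delta _p=n$, and put $\omega =\Phi /\tilde W$, which is $(z-a)^{-\tilde \theta _a}$ or $1$.
As before, $\tilde D$ has a solution of the required form if and only if
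\begin{equation}
\tilde \phi ^*_p=\omega h\quad \text{for a polynomial $h$ with }\deg h\leq n-1+\delta .
\label{eq:goal}
\end{equation}
On the other hand, Lemma \ref{lem:Frob} and the injectivity of $U$ show that $p$ is apparent if and only if $U\phi _p^*=0$.
By Eq.(\ref{eq:phistar}), this means $d_j^*=0$ for $j\geq n+\delta $ if $p=a$, and for $j\geq n$ if $p=\infty $ (where $\tilde \rho =n+1$).
By Proposition \ref{prop:coef}, it is equivalent to the existence of a polynomial $h_1$ with
\begin{equation}
\tilde U\tilde \phi ^*_p=
\begin{cases}
(z-a)^{-\delta }\omega h_1,\quad \deg h_1\leq n-1+\delta & (p=a),\\
h_1,\quad \deg h_1\leq n-1 & (p=\infty ).
\end{cases}
\label{eq:got}
\end{equation}
For $\delta =0$, Eqs.(\ref{eq:goal}) and (\ref{eq:got}) are the same condition.

For $\delta =1$ put $h=\tilde \phi _p^*/\omega $.
If $h$ is a polynomial, then $\tilde U(\omega h)$ has the form in Eq.(\ref{eq:got}) for some polynomial $h_1$, because it is holomorphic at $\tilde \lambda $.
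The two degree bounds are then equivalent, because $\tilde U(\omega h)\sim -\nu \omega h/z$ as $z\to \infty $.
It remains to see that Eq.(\ref{eq:got}) forces $h$ to be a polynomial.
Since $\tilde U$ is injective and commutes with analytic continuation, $\tilde \phi _p^*$ acquires the same factor as $\omega $ along every cycle.
So $h$ is single-valued, and hence rational.
It is holomorphic at $\tilde \lambda $, and at $a$ if $p=a$.
A pole at any other finite point would give a pole of $\tilde U(\omega h)$ there, contrary to Eq.(\ref{eq:got}).
This proves the equivalence in the last two rows.

Finally, the exponent of a solution $\Phi h$ at infinity is $\tilde \rho $ or $1-\kappa $.
Hence $\deg h$ is either $N$ or, in the four rows respectively,
\begin{equation}
N+1-\rho ,\qquad \kappa -1,\qquad N-1+\rho ,\qquad \delta -1-\kappa .
\label{eq:deg}
\end{equation}
If $p=\infty $ or $\rho \notin \Zint $, the second value is not an integer.
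\end{proof}

To compare with \cite{TakIT}, we list the notation used there.
For $\delta =0$, $D$ is the equation with primed parameters, our $(q,\tilde q)$ is called $(q',q)$, and
\begin{gather*}
\epsilon '_a=1-\theta _a,\qquad \epsilon _a=1-\tilde \theta _a,\qquad \eta =1-\kappa ,\\
\{ \alpha ',\beta '\} =\{ 1+\kappa ,\rho \} ,\qquad \{ \alpha ,\beta \} =\{ 1-\kappa ,\tilde \rho \} .
\end{gather*}
In particular $\alpha +\beta -\eta =\tilde \rho $ and $\alpha +\beta -2\eta =\rho -1$.
For $\delta =1$ we have $\kappa _1=\rho $, $\kappa _2=\kappa $ and $\theta _{\infty }=\tilde \rho $.
Each part of \cite[Theorems 4.2 and 4.3]{TakIT} is then contained in the part of the following corollary with the same number.

\begin{cor} \label{cor:eight}
Let $\kappa \notin \Zint $. Below, $h$ denotes a non-zero polynomial.\\
(i) If $\theta _a\in \Zint _{\leq -1}$ and $a$ is apparent for $D$, then $\tilde D$ has a solution $(z-a)^{\tilde \theta _a}h$ with $\deg h\leq -\theta _a-1$. Equality holds if $\rho \notin \Zint $.\\
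(ii) If $\theta _a\in \Zint _{\geq 0}$ and $a$ is apparent for $D$, then $\tilde D$ has a solution $(z-b)^{\tilde \theta _b}(z-c)^{\tilde \theta _c}h$ with $\deg h\leq \theta _a-1+\delta $. Equality holds if $\rho \notin \Zint $.\\
(iii) If $\tilde \theta _a\in \Zint _{\leq 0}$, $\tilde \rho \notin \Zint $ and $D$ has a solution $(z-a)^{\theta _a}h$, then $a$ is apparent for $\tilde D$.\\
(iv) If $\tilde \theta _a\in \Zint _{\geq 1}$, $\tilde \rho \notin \Zint $ and $D$ has a solution $(z-b)^{\theta _b}(z-c)^{\theta _c}h$, then $a$ is apparent for $\tilde D$.\\
(v) If $\tilde \rho \in \Zint _{\leq 0}$ and $\infty $ is apparent for $D$, then $\tilde D$ has a solution $h$ with $\deg h=-\tilde \rho $.\\
(vi) If $\tilde \rho \in \Zint _{\geq 1}$ and $\infty $ is apparent for $D$, then $\tilde D$ has a solution $\tilde Wh$ with $\deg h=\tilde \rho -2+\delta $.\\
(vii) If $\rho \in \Zint _{\leq 0}$ and $D$ has a solution $h$, then $\infty $ is apparent for $\tilde D$.\\
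(viii) If $\rho \in \Zint _{\geq 1}$ and $D$ has a solution $Wh$, then $\infty $ is apparent for $\tilde D$.
\end{cor}
\begin{proof}
Suppose that the relevant exponent difference is not zero.
Then (i), (ii), (v), (vi) are the four rows of Theorem \ref{thm:main}, and the other parts are the converse implications with $D$ and $\tilde D$ exchanged.

If the difference is zero, the hypotheses cannot hold.
In (ii) and (vi), a singularity with equal exponents is never apparent.
In (iii) and (viii), the degree count leading to Eq.(\ref{eq:deg}) remains valid for $n=0$ and gives $\deg h=-1$ and $\deg h=\delta -1$ respectively.
This leaves only the case that $\delta =1$ and $W$ solves $D$.
But then $W'(\lambda )=\mu W(\lambda )$, which contradicts $\nu \neq 0$.
\end{proof}

\section{The elliptical representation} \label{sec:ell}

For completeness we translate Theorem \ref{thm:mon} into the isospectral symmetry \cite[Theorem 6.3]{TakIT}, by the same change of variables as in that paper.
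Let $\wp (\xi )$ have periods $2\omega _1,2\omega _3$, and put $\omega _0=0$, $\omega _2=-\omega _1-\omega _3$, $e_i=\wp (\omega _i)$ $(i=1,2,3)$ and
\[
H^{(l_0,l_1,l_2,l_3)}=-\frac{d^2}{d\xi ^2}+\sum _{i=0}^3l_i(l_i+1)\wp (\xi +\omega _i).
\]

\begin{cor}
Let $\alpha _i\in \{ -l_i,l_i+1\}$, $d=-\sum _{i=0}^3\alpha _i/2$ and $k\in \{ 1,3\}$.
For every $E$, the equations
\[
H^{(l_0,l_1,l_2,l_3)}f=Ef,\qquad H^{(\alpha _0+d,\alpha _1+d,\alpha _2+d,\alpha _3+d)}f=Ef
\]
have the same monodromy trace for the shift $\xi \to \xi +2\omega _k$ along a line which avoids the points of $\Zint \omega _1+\Zint \omega _3$.
\end{cor}
\begin{proof}
Eq.(\ref{eq:QR}) is compatible with affine changes of $z$, so we may take $P=\prod _{i=1}^3(z-e_i)$.
Put $z=\wp (\xi )$ and $f=\Psi y$ with $\Psi =\prod _{i=1}^3(z-e_i)^{\alpha _i/2}$.
We have $d^2/d\xi ^2=4P\partial ^2+2P'\partial $, $\wp (\xi +\omega _i)=e_i+P'(e_i)/(z-e_i)$ and $e_1+e_2+e_3=0$.
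So the first equation becomes $(P\partial ^2+Q\partial +R)y=0$ with
\[
\theta _{e_i}=\tfrac{1}{2}-\alpha _i,\qquad \kappa =-d-1,\qquad 4R(0)=E-\sum _{i=1}^3e_i(\alpha _1+\alpha _2+\alpha _3-\alpha _i)^2 .
\]
For the second equation we use $\alpha _i+d+1=\alpha _i-\kappa $ in place of $\alpha _i$.
This adds $\kappa $ to each $\theta _{e_i}$, changes the sign of $\kappa $, and adds $-\kappa \sum _{i=1}^3e_i\alpha _i=-\kappa Q'(0)$ to $R(0)$.
Since $P''(0)=0$, Eq.(\ref{eq:QR}) shows that the two equations are $D$ and $\tilde D$.

The shift is mapped by $\wp $ to a simple closed curve enclosing exactly the two points $e_i$ with $i\neq k$.
We may orient it positively, because the monodromy of $f$ has determinant $1$.
Along this curve $\tilde \Psi /\Psi =P^{-\kappa /2}$ acquires the factor $e^{-2\pi \sqrt{-1}\kappa }$, which cancels the factor in Eq.(\ref{eq:tr}) for $n=1$.
\end{proof}

\section{Summary and concluding remarks}

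Apparency for $D$ and the existence of a polynomial-type solution of $\tilde D$ are the same condition on the sequence $(d_j)$ or $(d_j^*)$.
For Heun's equation the whole proof consists of the Leibniz rule, Lemma \ref{lem:Frob} and a comparison of coefficients.
In parts (ii), (iv), (vi), (vii) and (viii), the theorems of \cite{TakIT} also assume that certain exponents at other finite singularities are not integers.
Corollary \ref{cor:eight} shows that these assumptions can be dropped.

\appendix

\section{Proof of Proposition \ref{prop:Euler} for $\delta =1$}

All indices in this appendix run over $\{ 0,1,t\}$.
Put $P_a=P/(z-a)$ and $g=(z-\lambda )/P$, and define $S_a$, $K_a$ and a $3\times 3$ matrix $B=(B_{pa})$ by
\[
S_a=\frac{\nu P_a(\lambda )+\kappa (z-\lambda )}{P_a(z)},\qquad K_a=\frac{W'}{W}+S_a=\sum _p\frac{B_{pa}}{z-p}.
\]
Then $B_{aa}=\theta _a$, $K_a(\lambda )=\mu $ and $K_a=-\rho /z+O(z^{-2})$.
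Since $\nu (\tilde \lambda -\lambda )=-\kappa $, we have
\[
P_a(\tilde S_a-S_a)=-\kappa (\lambda +\tilde \lambda -b-c)-\kappa (2z-\lambda -\tilde \lambda )=-\kappa P_a' .
\]
Hence $\tilde K_a-K_a=\kappa /(z-a)$, that is,
\begin{equation}
\tilde B=B+\kappa I.
\label{eq:shift}
\end{equation}
With $T=\mathrm{diag}(0,1,t)$, consider the system of Okubo type and its adjoint
\begin{align}
(z-T)Z'&=BZ, \label{eq:Ok}\\
(z-T)G'&=-(B^{\top }+I)G. \label{eq:Okadj}
\end{align}
A vector $G$ solves Eq.(\ref{eq:Okadj}) if and only if $\langle G,Z\rangle =\sum _a(z-a)G_aZ_a$ is constant for every solution $Z$ of Eq.(\ref{eq:Ok}).
By Eq.(\ref{eq:Leib}) we have $\partial ^m(z-T)\partial =\{ (z-T)\partial +m\} \partial ^m$.
In view of Eq.(\ref{eq:shift}), $\partial ^{-\kappa }Z$ and $\partial ^{\kappa }G$ therefore solve the corresponding systems for $\tilde B$ whenever they are defined.
It remains to relate the two systems to $D$ and $D^*$.

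\begin{lemma} \label{lem:Ok}
The map $Z\mapsto y=\sum _aZ_a$ sends the solution space of Eq.(\ref{eq:Ok}) onto that of $D$, and its kernel consists of constant vectors.
\end{lemma}
\begin{proof}
The difference $K_a-K_0$ vanishes at $\lambda $ and is $O(z^{-2})$, so it equals $k_ag$ for a constant $k_a$.
Here $k_0=0$, but not all $k_a$ vanish.
Otherwise $S_0=S_1=S_t$ would have no pole and would be zero, whereas $S_0(\lambda )=\nu $.
Put $u=\sum _ak_aZ_a$ and let $g_p$ be the residue of $g$ at $p$.
Then Eq.(\ref{eq:Ok}) reads $(z-p)Z_p'=B_{p0}y+g_pu$, and so
\begin{equation}
\begin{pmatrix} y\\ u\end{pmatrix}'=A\begin{pmatrix} y\\ u\end{pmatrix},\qquad
A=\sum _p\frac{1}{z-p}\begin{pmatrix} 1\\ k_p\end{pmatrix}\begin{pmatrix} B_{p0} & g_p\end{pmatrix}.
\label{eq:two}
\end{equation}
The constant linear map $Z\mapsto (y,u)$ has rank two, so every solution of Eq.(\ref{eq:two}) is obtained in this way.
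The first row of $A$ is $(K_0,g)$.
Thus $y=0$ implies $u=0$ and $Z'=0$.

We have $\tr A=W'/W$, because $B_{p0}+k_pg_p=B_{pp}=\theta _p$.
Elimination of $u$ gives
\[
y''-\left( \frac{W'}{W}+\frac{g'}{g}\right) y'+Vy=0,\qquad V=\det A-g\left( \frac{K_0}{g}\right) '.
\]
The coefficient of $y'$ agrees with Eq.(\ref{eq:D}).
At $0,1,t$ the residues of $A$ have rank at most one and $K_0/g$ is holomorphic, so $V$ has at most simple poles there.
At $\lambda $ its polar part is $\mu /(z-\lambda )$, and at infinity $V=(\rho \kappa +\rho )z^{-2}+O(z^{-3})$.
Hence the equation has the form (\ref{eq:D}) for some $q$.
Since $A$ is holomorphic at $\lambda $, this point is apparent, and the equation is $D$.
\end{proof}

We prove Proposition \ref{prop:Euler} (i).
The monodromy around the annulus is trivial on the kernel in Lemma \ref{lem:Ok}, and $e^{2\pi \sqrt{-1}s}\neq 1$.
So the eigenvector $y\in \cF _s$ lifts to a solution $Z\in \cF _s^3$ of Eq.(\ref{eq:Ok}).
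By Lemma \ref{lem:Ok} for $\tilde B$, the function $\partial ^{-\kappa }y=\sum _a\partial ^{-\kappa }Z_a$ solves $\tilde D$.

We prove Proposition \ref{prop:Euler} (ii).
To a solution $f$ of $D^*$ we attach the vector $G(f)$ with components
\[
G_a(f)=\frac{P_a\,(f'-S_af)}{z-\lambda }=\frac{P_a(z)f'-\nu P_a(\lambda )f}{z-\lambda }-\kappa f .
\]
Lagrange interpolation gives $\sum _aP_a/P'(a)=1$ and $\sum _a1/P'(a)=0$, and hence
\begin{equation}
Uf=\sum _aG_a(f)/P'(a).
\label{eq:UG}
\end{equation}
If $Z$ solves Eq.(\ref{eq:Ok}) and $y=\sum _aZ_a$, then $y'=\sum _aK_aZ_a$, so that
\[
\langle G(f),Z\rangle =\frac{(Wf)'y-(Wf)y'}{Wg}.
\]
This is constant, because $Wg$ is the Wronskian of $D$.
Hence $G(f)$ solves Eq.(\ref{eq:Okadj}).
The Wronskian pairing is non-degenerate, so $f\mapsto G(f)$ is a bijection onto the solutions of Eq.(\ref{eq:Okadj}) which annihilate the kernel in Lemma \ref{lem:Ok}.
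Every solution $G\in \cF _s^3$ with $s\notin \Zint $ has this property, since for $Z$ in the kernel $\langle G,Z\rangle $ is a constant belonging to $\cF _s$.
As $f\mapsto G(f)$ commutes with analytic continuation, it identifies the solutions of $D^*$ in $\cF _s$ with the solutions of Eq.(\ref{eq:Okadj}) in $\cF _s^3$.

The same holds for $\tilde D^*$ and $s-\kappa $.
Therefore $\partial ^{\kappa }G(f)=\tilde G(\tilde f)$ for a solution $\tilde f\in \cF _{s-\kappa }$ of $\tilde D^*$, and Eq.(\ref{eq:UG}) gives $\partial ^{\kappa }Uf=\tilde U\tilde f$. \qed

\end{document}
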